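\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\addr}{\mathsf{addr}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\both}{\mathsf{both}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\Hist}{\mathcal{H}}

\begin{document}

\title{A Nearly Quadratic Gap between Cyclic and Acyclic\\ Monotone Combinational Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
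A circuit or block diagram with instantaneous feedback is called combinational if all its wires settle on every input. Its loops can be removed by unrolling, which at most squares its size. Rivest showed in 1977 that loops can make a monotone combinational circuit smaller by a factor approaching $3/2$. To our knowledge, no unbounded factor has been proved since.

We show that the exponent $2$ of unrolling is optimal. We construct a monotone Boolean function that has a combinational circuit with $O(N\log^3N)$ binary AND and OR gates, while every acyclic monotone circuit for it has $N^{2-o(1)}$ gates, even with unbounded fan-in. The same bound holds for acyclic hazard-free circuits with negations, and for feedback-free block diagrams over any finite library of constructive functions on finite types. It also shows that the quadratic loss in the fusion method for monotone lower bounds is real. The function performs many rounds of adaptive table lookups. With feedback, all rounds share one routing network. Without feedback, each round has to pay for almost the whole table.
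\end{abstract}

\section{Introduction}
\label{sec:intro}

Block diagrams in embedded system design, and gate-level circuits in hardware design, often contain \emph{algebraic loops}: cycles of wires that pass through no delay. Many such loops are harmless, because on each input some block on the cycle can produce its output without waiting for the others. The \emph{constructive semantics}~\cite{Malik,SBT,EdwardsLee} makes this precise. All wires start out unknown, and known values are propagated for as long as possible. The diagram is \emph{combinational} if every wire becomes known on every fully known input.

Analysis tools and code generators prefer diagrams without feedback. Preoteasa, Dragomir and Tripakis~\cite{PDT} verify a \emph{feedbackless} translation that achieves this for deterministic diagrams without algebraic loops. They leave diagrams with such loops for future work, and propose constructive functions as the semantics for the deterministic, input-receptive case. In that semantics loops can always be unrolled: a diagram with $S$ blocks and $k$ feedback wires is equivalent to $k+1$ copies of itself connected in series. The size may therefore grow to order $S^2$. Can a better translator avoid this growth, at least for combinational diagrams made of simple Boolean gates?

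This is an old question about the power of feedback. Kautz~\cite{Kautz} found that some minimal combinational circuits must contain loops. Rivest~\cite{Rivest} gave monotone combinational circuits with $2n$ gates whose acyclic equivalents need $3n-2$ gates, and left open how much feedback can save in general. Riedel and Bruck~\cite{RiedelBruck} obtained a factor approaching $2$ with other gates. We know of no larger factor.

There are three obstacles. First, the translator knows what the gates compute, so it may discard the given structure and synthesize an unrelated circuit. An answer therefore requires a circuit lower bound. Second, the standard tool for monotone lower bounds, the approximation method in its fusion form, applies equally to cyclic circuits~\cite{NM,CO}, and so cannot separate the two models. Third, the cyclic circuit must settle on \emph{all} inputs. The obvious cyclic circuit for graph reachability, for example, never settles on a cycle that the source does not reach.

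The contributions of this paper are the following. Throughout, $N^{2-o(1)}$ stands for $N^2/2^{O(\sqrt{\log N\log\log N})}$.
\begin{enumerate}
\item We construct a monotone function of $2N$ variables that has a combinational circuit with $O(N\log^3N)$ binary AND and OR gates, but needs $N^{2-o(1)}$ gates in every acyclic monotone circuit (Theorem~\ref{thm:main}). This determines the exponent in Rivest's question for monotone circuits.
\item We prove the same bound for acyclic hazard-free circuits with negations, and for feedback-free diagrams over any finite library. Hence no semantics-preserving extension of the feedbackless translation to combinational loops has size $O(S^{2-\varepsilon})$ for a fixed $\varepsilon>0$.
\item We obtain a trade-off in the number $k$ of feedback wires. At size $N^{1+o(1)}$, removing them can cost $kN^{1-o(1)}$ gates, which matches unrolling.
\item We show that the cover complexity of the fusion method can be nearly quadratically smaller than the monotone AND-complexity it is used to bound (Corollary~\ref{cor:fusion}).
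\end{enumerate}

The lower bound is unconditional, and it counts gates or block instances after any hierarchy has been flattened. It does not cover circuits that use negations and are only required to be correct on fully known inputs. Extending it to them would prove a superlinear lower bound for general Boolean circuits.

\section{Related Work}
\label{sec:related}

Cyclic combinational circuits were studied by Kautz~\cite{Kautz}, Huffman~\cite{Huffman} and Rivest~\cite{Rivest}; see~\cite{RiedelBruck} for their history. Malik~\cite{Malik} analyzed them by three-valued simulation. Mendler, Shiple and Berry~\cite{MSB} related this analysis to electrical stabilization. Unrolling and its refinements appear in the scheduling of synchronous block diagrams~\cite{EdwardsLee}, in the conversion of cyclic circuits to acyclic ones~\cite{Edwards}, and in the algebraic theory of digital circuits~\cite{GKS}. These works give upper bounds, whereas we ask what no translator can achieve.

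The closest work to our construction is that of Heath, Kolesnikov and Ostrovsky~\cite{HKO} and of Heath~\cite{Heath}. They show that circuits with a data-dependent evaluation order, and in particular cyclic Boolean circuits, simulate random access machines with polylogarithmic overhead. We take from them the idea of serving adaptive memory accesses with one lazily evaluated routing network. Their results suggest a large gap between cyclic and acyclic circuits, but they contain no lower bound that would establish it. Our network is a butterfly with pseudorandom destinations, in the spirit of~\cite{VB}. We also make it monotone, and make it settle on every input.

Ikenmeyer et al.~\cite{IKLLMS} proved that monotone circuits and hazard-free circuits have the same power on monotone functions. We use the easy direction of this connection.

Our lower bound uses approximators as in Razborov's method~\cite{Razborov85}, with sunflowers~\cite{ER} and with the symmetric treatment of $0$ and $1$ found in~\cite{BU,Jukna}. The new ingredient is that the approximator of a gate may depend on a part of the input that grows with the position of the gate in topological order. Revealing one round at a time resembles arguments for pointer chasing in communication complexity~\cite{NW}. A related counting of evaluation orders gives lower bounds for non-adaptive shortest path relaxation~\cite{Eppstein}, where the permitted operations are fixed in advance.

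The fusion method is due to Razborov~\cite{Razborov89} and Karchmer~\cite{Karchmer}. Nakayama and Maruoka~\cite{NM} and Cavalar and Oliveira~\cite{CO} characterize its power by cyclic circuits. We return to this in Section~\ref{sec:cost}.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, and $\Bool=\{0,1\}$.

\subsection{Constructive Functions}

For a finite set $A$, let $A^\bot=A\cup\{\bot\}$, where $\bot$ means unknown. Write $u\sqsubseteq v$ if $u=\bot$ or $u=v$. Tuples and functions are ordered pointwise. A function between products of such sets is \emph{constructive} if it preserves $\sqsubseteq$. We reserve the word \emph{monotone} for the order $0<1$.

For a tuple $p$, $\dom(p)$ is the set of positions where $p$ is not $\bot$. Two tuples \emph{conflict} if they have different known values at some position. Tuples that do not conflict have a common upper bound. Hence every constructive function $h$ into $A^\bot$ satisfies
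\begin{equation}
\label{eq:conflict}
h(p),h(q)\mbox{ known and different}\ \Longrightarrow\ p\mbox{ and }q\mbox{ conflict}.
\end{equation}

The Boolean operations extend to $\Bool^\bot$ in the usual way. An OR is $1$ if some argument is $1$, is $0$ if all arguments are $0$, and is $\bot$ otherwise. AND is dual, and $\neg\bot=\bot$. These operations are constructive. AND and OR are associative and commutative, and De Morgan's laws hold.

\subsection{Circuits with and without Feedback}

A \emph{circuit} is a finite set of AND and OR gates, one of which is the output. A gate may have any number of arguments. Each argument is an input or a gate, possibly negated. Gates without arguments provide the constants. The \emph{size} is the number of gates. A circuit is \emph{monotone} if it has no negations, \emph{binary} if each gate has at most two arguments, and \emph{acyclic} if no gate depends on itself. It \emph{has $k$ feedback wires} if it becomes acyclic when the outgoing connections of some $k$ gates are cut.

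Given an input $z$ over $\Bool^\bot$, the values of the gates are the $\sqsubseteq$-least solution of the gate equations. The value of the output of a circuit $C$ is written $\sem{C}(z)$. The function $\sem{C}$ is constructive. It is the meaning of $C$ as a block diagram in the constructive model of~\cite{PDT}.

\begin{definition}
A circuit is \emph{combinational} if all its gates have known values on every Boolean input.
\end{definition}

On a Boolean input, the equations of a combinational circuit have exactly one Boolean solution, so the circuit computes a Boolean function. For example, take $y_1=x\land F(y_2)$ and $y_2=x\lor G(y_1)$, with acyclic subcircuits $F$ and $G$. This circuit is combinational: $x=0$ determines $y_1$ first, and $x=1$ determines $y_2$ first.

The next three lemmas are standard. The first is the upper bound that we shall match.

\begin{lemma}[Unrolling]
\label{lem:unroll}
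The function of a monotone combinational circuit of size $S$ with $k$ feedback wires has an acyclic monotone circuit of size at most $(k+1)S+1$.
\end{lemma}
\begin{proof}
Cut the feedback wires and connect $k+1$ copies in series, feeding $0$ into the cut wires of the first copy. The vectors on the cut wires increase in $\Bool^k$, so they are stable after $k$ steps. The last copy then holds the unique Boolean solution.
\end{proof}

An acyclic circuit $A$ is \emph{hazard-free} if $\sem{A}(z)$ is known whenever $A$ takes the same value on all Boolean inputs above $z$.

\begin{lemma}
\label{lem:hazard}
Let $C$ be combinational, and let $A$ be an acyclic circuit that computes the same Boolean function. If $A$ is monotone or hazard-free, then $\sem{C}\sqsubseteq\sem{A}$.
\end{lemma}
\begin{proof}
If $\sem{C}(z)=b\in\Bool$, then the common function equals $b$ on all Boolean inputs above $z$. This settles the hazard-free case. For monotone $A$, let $z^\beta$ be $z$ with every $\bot$ replaced by $\beta$. By induction, a gate of $A$ is $1$ at $z$ if it is $1$ at $z^0$, and is $0$ at $z$ if it is $0$ at $z^1$.
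\end{proof}

A \emph{finite library} is a finite set of constructive functions on finite types. A \emph{feedback-free diagram} over it is an acyclic network of instances of these functions. Wires may be split, switched and discarded at no cost.

\begin{lemma}
\label{lem:library}
For every finite library there is a constant $K$ with the following property. For each feedback-free diagram $D$ with $n\ge1$ blocks, Boolean inputs and one Boolean output, there is an acyclic circuit $A$ of size at most $Kn$ with $\sem{D}\sqsubseteq\sem{A}$.
\end{lemma}
\begin{proof}
We build a signal $[u=b]$ for each wire $u$ and each value $b$ of its type. It will be $1$ when $u$ has value $b$, and $0$ when $u$ has another known value. For inputs, use literals. If $u=f(u_1,\ldots,u_r)$ is an output of a block, put
\[
[u=b]\ =\ \bigvee_{p\,:\,f(p)=b}\ \ \bigwedge_{j\in\dom(p)}[u_j=p_j].
\]
Let $q$ be the actual values of $u_1,\ldots,u_r$. If $f(q)=b$, the term $p=q$ is $1$. If $f(q)$ is another known value, every term is $0$ by~\eqref{eq:conflict}. The output of $A$ is the signal $[u=1]$ for the output wire $u$.
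\end{proof}

\section{Overview of the Separation}
\label{sec:overview}

The input is a table of $N$ bits. The computation runs for nearly $N$ rounds. Each round reads a few cells, and the bits it reads determine the addresses of the next round. The result is one of the last bits read. It does not depend on the unread cells, so it is still determined when they are all unknown.

A multiplexer for each read would cost about $N$ gates per round. With feedback, we instead send all requests through one routing network and pass the replies back along the same routes. This creates cycles, since replies determine later requests. The network is arranged so that a request never waits for a later one. Each cell is given by two monotone inputs, one for each bit value. When a round meets a cell whose two inputs agree, we force the addresses of all later rounds to constants, so that the circuit still settles.

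For the lower bound, we choose the table at random and make the unread cells unknown. A gate that merely combines many cells is then of little use. For instance, an OR of many cells is almost never known to be $0$, so it can be treated as the constant $1$. In this way each gate can be replaced by a function of a few cells.

We cut an acyclic circuit into consecutive phases of slightly fewer than $N$ gates, and reveal one round of the computation per phase. The cells available to phase $i$ are fixed before round $i$ is revealed, and they form a small fraction of the table. The addresses of round $i+1$ are random at that moment, so they mostly miss these cells. The circuit therefore cannot advance by more than one round per phase.

\section{An Adaptive Lookup Problem}
\label{sec:problem}

\subsection{Definition of the Problem}

Let $N=2^\ell$ be sufficiently large, and put
\[
\Lambda=\sqrt{\ell\log\ell},\quad w=\lceil \ell/\Lambda\rceil,\quad M=2w\ell,\quad P=M+w,\quad c=(4Pw)^{2w},\quad Q=2^{\lceil10\Lambda\rceil}.
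\]
For large $N$ we have $4Pw\le\ell^2$, so $c\le\ell^{4w}\le2^{4\Lambda}\ell^4$. Also $M2^w=2^{o(\Lambda)}$. Hence $6M2^wc\le2^{5\Lambda}$, and since $w\Lambda\ge\ell$,
\begin{equation}
\label{eq:small}
\left(\frac{6M2^wc}{Q}\right)^{w}\le N^{-5}.
\end{equation}
Fix a number of rounds $R$ with $3\le R\le N/(QM)$, and let $L=MR$. Thus $L\le N/Q$. All $o(1)$ terms below are uniform in $R$.

We identify the \emph{cells} $0,\ldots,N-1$ with $\ell$-bit strings and with the elements of the field of order $N$. A \emph{seed} $s\in\Bool^M$ encodes the $2w$ coefficients of a polynomial of degree less than $2w$. Let $\addr(s)$ be the list of its values at $M$ fixed distinct points. For uniform $s$, any $2w$ of these $M$ addresses are independent and uniform, by interpolation. Each address bit is a parity of seed bits. The computation on a \emph{table} $x\in\Bool^N$ is given in Alg.~1.

\begin{center}
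\begin{minipage}{0.75\textwidth}
{\sf input:} $x\in\Bool^N$\\[0.5ex]
$s_0:=(x_0,\ldots,x_{M-1})$ \hfill (round $0$)\\[0.5ex]
{\sf for} $i=1,\ldots,R$: \hfill (round $i$)\\[0.5ex]
\mbox{}\qquad $(e_{i,1},\ldots,e_{i,M}):=\addr(s_{i-1})$\\[0.5ex]
\mbox{}\qquad $s_i:=(x_{e_{i,1}},\ldots,x_{e_{i,M}})$\\[0.5ex]
$\ans(x):=x_{e_{R,1}}$
\end{minipage}\\[1.5ex]
{\bf Alg. 1:} Adaptive lookups in a table.
\end{center}

Let $V_i$ be the set of cells read in rounds $0,\ldots,i$. The \emph{history} $\Hist_i$ consists of these cells and their contents, and $\Hist_{-1}$ is empty. Note that $\Hist_i$ determines the addresses of round $i+1$, and hence $V_{i+1}$.

\begin{definition}
The partial table $x^*\in(\Bool^\bot)^N$ agrees with $x$ on $V_R$ and is $\bot$ elsewhere.
\end{definition}

\subsection{Distribution of the Reads}

From now on $x$ is uniformly random. A read is \emph{stale} if its cell has been read before, in an earlier round or earlier in the same round. A round is \emph{good} if it has fewer than $w$ stale reads. Round $0$ is good, and $\Hist_{i-1}$ determines whether round $i$ is good.

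\begin{lemma}
\label{lem:reads}
The following hold.
\begin{enumerate}
\item Let $1\le i\le R$, and condition on a value of $\Hist_{i-2}$ for which round $i-1$ is good. Then every event concerning $s_{i-1}$ has at most $2^w$ times the probability that it has for a uniform seed.
\item With probability at least $1-N^{-4}$, all rounds are good.
\item Let $m\ge-1$, and let $X$ be a set of at most $u$ cells determined by $\Hist_m$. Fix $v$ reads in rounds $m+2$ or later. The probability that all rounds are good and that at least $w$ of these reads fall in $X$ is at most $(2^wuv/N)^w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reads of round $i-1$ that are not stale return independent uniform bits. So each value of $s_{i-1}$ has probability at most $2^{w-M}$.

(2) We bound the probability that round $i-1$ is good and round $i$ is not. Condition on $\Hist_{i-2}$, which determines $V_{i-1}$, and first suppose that the seed is uniform. Choose $w$ reads of round $i$. For each, choose a reason for being stale: either it lies in $V_{i-1}$, or it equals a specified earlier read of round $i$. At most $2w$ addresses are involved, so they are independent. Exposing them in order and summing over all choices gives probability at most
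\[
M^w\left(\frac{|V_{i-1}|+M}{N}\right)^w\le\left(\frac{3M}{Q}\right)^w .
\]
By (1) and~\eqref{eq:small}, the true probability is at most $N^{-5}$. Now sum over $i$.

(3) Choose $w$ of the reads, in at most $v^w$ ways. Suppose that $j_i\ge1$ of them belong to round $i$. Let $E_i$ be the event that round $i-1$ is good and these $j_i$ reads fall in $X$. This event is determined by $\Hist_{i-1}$. Since $i-2\ge m$, part (1) gives
\[
\Pr[E_i\mid\Hist_{i-2}]\le2^w(u/N)^{j_i}\le(2^wu/N)^{j_i}.
\]
Multiplying over the rounds involved gives at most $(2^wu/N)^w$.
\end{proof}

\section{A Small Combinational Circuit with Feedback}
\label{sec:upper}

We use the \emph{two-rail form} of a circuit. Each signal $u$ becomes a pair $(u^+,u^-)$. An AND becomes an AND of the positive rails and an OR of the negative rails, an OR is treated dually, and a negation exchanges the rails. The result is monotone and twice as large. If each input pair has the form $(v,\neg v)$ with $v\in\Bool^\bot$, then each pair equals $(u,\neg u)$, where $u$ is the value in the original circuit. A pair is \emph{valid} if it is $(1,0)$ or $(0,1)$.

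Our circuit has $2N$ inputs, namely a pair $z_e=(z_e^+,z_e^-)$ for each cell $e$. These pairs need not be valid.

\subsection{The Routing Network}

Number the $L$ reads of rounds $1,\ldots,R$ in order as \emph{requests} $0,\ldots,L-1$. There are $N$ \emph{sources} $0,\ldots,N-1$, and request $t$ enters at source $tQ$.

A \emph{node} of level $j$, where $0\le j\le\ell$, is a pair $(I,p)$. Here $I$ is an interval of $2^j$ sources starting at a multiple of $2^j$, and $p$ is a string of $j$ bits. Each level has $N$ nodes. A node has $w$ \emph{slots}, and each slot has an occupancy bit $\occ$, an address $\alpha$ of $\ell$ bits, and a reply $\rep$. At level $0$, a request occupies the first slot of its source. All other slots of level $0$ have $\occ=0$ and a constant address.

Consider a node $(I,pb)$ of level $j+1$, where $b$ is a bit. Let $I_0$ and $I_1$ be the first and second halves of $I$. The \emph{candidates} $u=1,\ldots,2w$ of this node are the slots of $(I_0,p)$, followed by the slots of $(I_1,p)$. For $1\le k\le w$, define
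\begin{align*}
\act_u&=\occ_u\land[\mbox{bit $j+1$ of $\alpha_u$ equals $b$}],\\
\theta_{u,k}&=\theta_{u-1,k}\lor(\theta_{u-1,k-1}\land\act_u),\\
\sel_{u,k}&=\act_u\land\theta_{u-1,k-1}\land\neg\theta_{u-1,k},
\end{align*}
with $\theta_{u,0}=1$ for all $u\ge0$, and $\theta_{0,k}=0$ for $k\ge1$. On known values, $\theta_{u,k}$ says that at least $k$ of the first $u$ candidates are active, and $\sel_{u,k}$ says that $u$ is the $k$th active candidate. Slot $k$ of the node has occupancy $\bigvee_u\sel_{u,k}$ and address $\bigvee_u(\sel_{u,k}\land\alpha_u)$, computed bitwise.

Replies travel backwards. A slot $u$ below level $\ell$ is a candidate of two nodes. Its reply is
\[
\rep_u=\bigvee(\sel_{u,k}\land\rep_k),
\]
where the OR ranges over the slots $k$ of both nodes. At level $\ell$, the string $p$ is a cell, and every slot of the node replies with the content of that cell. The reply to a request is the reply of its slot at level $0$.

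The \emph{network} is the two-rail form of this acyclic circuit, with the pairs $z_e$ as cell contents. It can be built from $O(N\ell\cdot w^2\ell)=O(N\log^3N)$ binary gates.

A node $(I,p)$ is \emph{overloaded} by a set of requests if more than $w$ of them have their source in $I$ and an address beginning with $p$. The next lemma says that requests do not wait for later ones.

\begin{lemma}
\label{lem:network}
Suppose that all address pairs of requests $0,\ldots,t$ are valid. Let all other input rails of the network have arbitrary values in $\Bool^\bot$. Then the reply to each of these requests is either the pair $z_e$, where $e$ is its address, or the pair $(0,1)$. If these requests overload no node, it is $z_e$.
\end{lemma}
\begin{proof}
Call the requests $0,\ldots,t$ \emph{early}. The forward signals depend only on the addresses. To show that certain forward signals have known values, we may set the later addresses to $\bot$, since known values persist when inputs increase. We may then reason in the one-rail circuit.

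Define the \emph{list} of a node as follows. At level $0$ it consists of the early request entering there, if there is one. For a node $(I,pb)$, concatenate the lists of $(I_0,p)$ and $(I_1,p)$, keep the requests whose address begins with $pb$, and truncate to length $w$. Call a node \emph{closed} if its interval contains no source greater than $tQ$. We prove by induction on the level:
\begin{enumerate}
\item[(a)] if the list has $m$ members, then slots $1,\ldots,m$ have $\occ=1$ and carry their addresses;
\item[(b)] if the node is closed, then its other slots have $\occ=0$.
\end{enumerate}
Both statements hold at level $0$.

At a higher level, there is an initial segment of the candidates that contains all members of the two lists, and on which $\act$ is known. If $(I_0,p)$ is closed, take all its slots, followed by the slots holding the list of $(I_1,p)$. Otherwise the latter list is empty, and we take the slots holding the list of $(I_0,p)$. If the node itself is closed, we take all candidates instead.

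For $u$ in this segment, all $\theta_{u,k}$ and $\sel_{u,k}$ are known and have their intended values. Let $k\le m$. Then $\theta_{u,k}=1$ at the end of the segment, and the recurrence keeps it equal to $1$ for all later $u$. So $\sel_{u,k}=0$ for every $u$ after the segment. This proves (a). For a closed node all selection signals are known, which proves (b).

It follows that a slot $u$ holding an early request has known selection signals in both nodes of which it is a candidate. At most one of them is $1$, and one is $1$ unless the request is lost by truncation. In two-rail form,
\[
\rep_u^+=\bigvee(\sel_{u,k}^+\land\rep_k^+),\qquad
\rep_u^-=\bigwedge(\sel_{u,k}^-\lor\rep_k^-).
\]
So the reply pair equals that of the selected slot, whatever its values are. If no slot is selected, it is $(0,1)$. Following the request to level $\ell$ proves the lemma, since truncation loses a request only at an overloaded node.
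\end{proof}

\subsection{Closing the Loop}

Let $r_{0,1},\ldots,r_{0,M}$ be the input pairs $z_0,\ldots,z_{M-1}$. For $i\ge1$, let $r_{i,1},\ldots,r_{i,M}$ be the replies to the requests of round $i$. Put $F_{-1}=0$ and $G_{-1}=1$, and for $0\le i\le R$ define
\begin{gather*}
\both_i=\bigvee_j(r_{i,j}^+\land r_{i,j}^-),\qquad
\some_i=\bigwedge_j(r_{i,j}^+\lor r_{i,j}^-),\\
F_i=F_{i-1}\lor(G_{i-1}\land\both_i),\qquad
G_i=F_i\lor(G_{i-1}\land\some_i),\\
\sigma_{i,j}^{\pm}=F_i\lor(G_i\land r_{i,j}^{\pm}).
\end{gather*}
For $i<R$, feed the pairs $\sigma_i=(\sigma_{i,1},\ldots,\sigma_{i,M})$ into a two-rail circuit for $\addr$. Its results are the addresses of round $i+1$. The output is $\sigma_{R,1}^+$. We call this circuit $C_{N,R}$. It can be constructed in time polynomial in $N$.

\begin{theorem}
\label{thm:upper}
The circuit $C_{N,R}$ is monotone and binary. It has $O(N\log^3N)$ gates and $2M(R-1)$ feedback wires. Moreover:
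\begin{enumerate}
\item it is combinational;
\item for a fraction $1-o(1)$ of all tables $x$, its output on the input $z_e=(x^*_e,\neg x^*_e)$ is $\ans(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The address circuits use $O(L\ell M)=O(N)$ gates, and the displayed equations use $O(L)$. Cutting the rails of $\sigma_1,\ldots,\sigma_{R-1}$ leaves an acyclic circuit.

(1) Fix any Boolean input and consider the least solution. Suppose that $\sigma_0,\ldots,\sigma_{i-1}$ are valid and $(F_{i-1},G_{i-1})=(0,1)$. This holds for $i=0$. Then the addresses of rounds $1,\ldots,i$ are valid, so all rails of $r_i$ are known, by Lemma~\ref{lem:network} when $i\ge1$. There are three cases.
\begin{itemize}
\item All pairs of $r_i$ are valid. Then $(F_i,G_i)=(0,1)$ and $\sigma_i=r_i$, and we continue with $i+1$.
\item Some pair is $(1,1)$. Then $F_i=1$. Hence $F_m=1$ and all rails of $\sigma_m$ are $1$ for every $m\ge i$, whatever the later replies are.
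\item No pair is $(1,1)$, and some pair is $(0,0)$. Then $F_i=G_i=0$. Hence $F_m=G_m=0$ and all rails of $\sigma_m$ are $0$ for every $m\ge i$, again whatever the later replies are.
\end{itemize}
So all rails of all $\sigma_i$ are known. The rest of the circuit is acyclic, and therefore every gate is known.

(2) Consider the requests made by Alg.~1 on a random table. A node $(I,p)$ of level $j$ can be overloaded only if $2^j>Q$. In that case $2^j/Q$ or fewer requests have their source in $I$, and $N/2^j$ cells begin with $p$. By Lemma~\ref{lem:reads}(3) with $m=-1$, the probability that all rounds are good and the node is overloaded is at most $(2^w/Q)^w\le N^{-5}$. There are $N(\ell+1)$ nodes. With Lemma~\ref{lem:reads}(2), no node is overloaded with probability $1-o(1)$.

For such a table, induction on $i$ using Lemma~\ref{lem:network} shows that $r_i=\sigma_i$ is the valid encoding of $s_i$ and that $(F_i,G_i)=(0,1)$. The output is therefore $\ans(x)$.
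\end{proof}

\section{A Lower Bound for Circuits without Feedback}
\label{sec:lower}

\subsection{Approximating One Gate}

\begin{definition}
An \emph{approximator} is a pair $(h,J)$, where $J$ is a set of cells and $h:(\Bool^\bot)^N\to\Bool^\bot$ is a constructive function that depends only on the cells in $J$. It is \emph{thin} at a partial table $y$ if $|J\cap\dom(y)|\le2w$.
\end{definition}

The following lemma replaces a gate of any fan-in by an approximator on few cells. The approximator may be known in more cases than the gate is.

\begin{lemma}
\label{lem:gate}
Let $(h_1,J_1),\ldots,(h_m,J_m)$ be approximators, with $m\ge0$. There is an approximator $(h,J)$ with $J\subseteq\bigcup_jJ_j$ and $|J|\le c$ such that
\[
h_1(y)\lor\cdots\lor h_m(y)\ \sqsubseteq\ h(y)
\]
whenever all $(h_j,J_j)$ are thin at $y$ and $|J\cap\dom(y)|<P$. The same holds for $\land$.
\end{lemma}
\begin{proof}
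By De Morgan's laws it suffices to treat $\lor$. Let $\mathcal A$ be the set of partial tables $p$ such that $|\dom(p)|\le2w$ and, for some $j$, $\dom(p)\subseteq J_j$ and $h_j(p)=1$.

We build a tree whose nodes are partial tables, each lying below some member of $\mathcal A$. If $\mathcal A$ is empty, so is the tree. Otherwise the root is the table that is $\bot$ everywhere. A node $\rho\in\mathcal A$ is a leaf.

At a node $\rho\notin\mathcal A$, greedily choose members $p_1,p_2,\ldots$ of $\mathcal A$ above $\rho$ whose \emph{petals} $\dom(p_k)\setminus\dom(\rho)$ are pairwise disjoint. Petals are nonempty. Stop when $P$ members have been chosen or when no further member can be added. In the first case, $\rho$ is a leaf. In the second case, its children are the tables that extend $\rho$ by one cell of a chosen petal and still lie below a member of $\mathcal A$.

Let $J$ be the union of all chosen petals in the tree. It contains the domain of every node. A node has at most $4Pw$ children and contributes at most $2Pw$ cells. Nodes of depth $2w$ belong to $\mathcal A$ and contribute nothing. Hence
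\[
|J|\le2Pw\sum_{d<2w}(4Pw)^d\le(4Pw)^{2w}=c.
\]
Define $h(y)=1$ if $y$ lies above some leaf, $h(y)=0$ if $y$ conflicts with every leaf, and $h(y)=\bot$ otherwise. This function is constructive and depends only on $J$.

Every $p\in\mathcal A$ lies above a leaf. Indeed, if $p$ lies above an inner node $\rho$, then $\dom(p)$ meets a petal chosen at $\rho$, by maximality. So $p$ lies above a child of $\rho$.

Now let $y$ be as in the statement. If some $h_j(y)=1$, then the restriction of $y$ to $J_j$ belongs to $\mathcal A$, by thinness. Hence $h(y)=1$.

Suppose that all $h_j(y)=0$. By~\eqref{eq:conflict}, $y$ conflicts with every member of $\mathcal A$. If $y$ did not conflict with some leaf $\rho$, then $\rho\notin\mathcal A$, so $P$ members were chosen at $\rho$. The table $y$ would conflict with each of them inside its petal. This would give $|J\cap\dom(y)|\ge P$, which is excluded. Hence $h(y)=0$.
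\end{proof}

We fix once and for all a rule for the choices in this proof, so that $(h,J)$ is a function of the given approximators.

\subsection{Approximating the Circuit}

\begin{theorem}
\label{thm:lower}
Let $A$ be an acyclic circuit with $N$ inputs, with arbitrary fan-in and negations. Suppose that $\sem{A}(x^*)=\ans(x)$ for at least $2/3$ of all tables $x$. Then $A$ has more than $(R-2)N/Q$ gates.
\end{theorem}
\begin{proof}
Suppose that $A$ has at most $(R-2)N/Q$ gates. List them in topological order, and divide the list into consecutive \emph{phases} $1,\ldots,R-2$ of at most $N/Q$ gates each.

\medskip\noindent\emph{Construction of the approximators.}
To \emph{specialize} an approximator $(h,J)$ at stage $i$ means to fix the cells of $V_i$ to their contents in $x$, and to replace $J$ by $J\setminus V_i$. This operation is determined by $\Hist_i$. It preserves both the value at $x^*$ and thinness at $x^*$.

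The input for cell $e$ receives the approximator $(y\mapsto y_e,\{e\})$. A negated argument receives the negated approximator. Let $g$ be a gate of phase $i$. An argument of $g$ is \emph{old} if it is an input or a gate of an earlier phase, and \emph{new} otherwise. We apply Lemma~\ref{lem:gate} twice, both times with the operation of $g$.
\begin{enumerate}
\item Apply it to the approximators of the old arguments, specialized at stage $i-1$. Call the result $(h_g^\old,J_g^\old)$.
\item Apply it to $(h_g^\old,J_g^\old)$, specialized at stage $i$, together with the approximators of the new arguments. The result $(h_g,J_g)$ is the approximator of $g$.
\end{enumerate}
Let $T_i$ be the union of the sets $J_g^\old$ over the gates of phase $i$. Induction along the list shows the following for each gate $g$ of phase $i$.
\begin{itemize}
\item The approximator $(h_g^\old,J_g^\old)$ and the set $T_i$ are determined by $\Hist_{i-1}$. The set $J_g^\old$ is disjoint from $V_{i-1}$, and $|T_i|\le cN/Q$.
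\item The approximator $(h_g,J_g)$ is determined by $\Hist_i$, and $J_g\subseteq T_i\setminus V_i$.
\end{itemize}

\medskip\noindent\emph{Typical tables.}
Call $x$ \emph{typical} if all rounds are good and, for each phase $i$ and each gate $g$ of that phase:
\begin{enumerate}
\item[(a)] fewer than $w$ reads of rounds $i+1,\ldots,R$ fall in $J_g^\old$;
\item[(b)] fewer than $w$ reads of rounds $i+2,\ldots,R$ fall in $J_g$;
\item[(c)] fewer than $w$ reads of round $i+1$ fall in $T_i$.
\end{enumerate}
We apply Lemma~\ref{lem:reads}(3). For (a) and (b), take $m=i-1$ and $m=i$ respectively, with $u=c$ and $v\le N/Q$. For (c), take $m=i-1$, $u=cN/Q$ and $v=M$. By~\eqref{eq:small}, each condition fails with probability at most $N^{-5}$ jointly with all rounds being good. There are $O(N^2)$ conditions. With Lemma~\ref{lem:reads}(2), $x$ is typical with probability $1-o(1)$.

\medskip\noindent\emph{The invariant.}
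Let $x$ be typical, and write $g(x^*)$ for the value of $g$ on $x^*$. We claim that every gate $g$ satisfies
\begin{equation}
\label{eq:invariant}
(h_g,J_g)\mbox{ is thin at }x^*\qquad\mbox{and}\qquad g(x^*)\sqsubseteq h_g(x^*).
\end{equation}
The same statement is clear for inputs. Let $g$ be in phase $i$, and assume it for all arguments of $g$.

The set $J_g^\old$ contains no cell of $V_{i-1}$, at most $M$ cells read in round $i$, and by (a) fewer than $w$ cells read later. So it contains fewer than $P$ cells of $\dom(x^*)$, and the conclusion of the first application of Lemma~\ref{lem:gate} holds at $x^*$. After specialization at stage $i$, the resulting approximator is thin, again by (a).

The set $J_g$ contains no cell of $V_i$. By (c) it contains fewer than $w$ cells read in round $i+1$, and by (b) fewer than $w$ cells read later. So $(h_g,J_g)$ is thin. Since $2w<P$, the conclusion of the second application also holds at $x^*$. The operation of $g$ is associative, commutative and constructive, so the two conclusions together give~\eqref{eq:invariant}.

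\medskip\noindent\emph{The output.}
Let $(h,J)$ be the approximator of the output gate. By~\eqref{eq:invariant} and the hypothesis,
\begin{equation}
\label{eq:right}
\Pr[h(x^*)=\ans(x)]\ge2/3-o(1).
\end{equation}
On the other hand, $(h,J)$ and $V_{R-1}$ are determined by $\Hist_{R-2}$. Let $e=e_{R,1}$. By Lemma~\ref{lem:reads}(1) and (2),
\[
\Pr[e\in J\cup V_{R-1}]\le2^w\,\frac{c+2L}{N}+N^{-4}=o(1).
\]
Condition on a value of $\Hist_{R-1}$ for which $e\notin J\cup V_{R-1}$. This fixes $e$, the approximator $(h,J)$, and the set $\dom(x^*)=V_R$. The value $h(x^*)$ then depends only on the bits of $x$ in $J$. The bit $\ans(x)=x_e$ is uniform and independent of them. Hence $\Pr[h(x^*)=\ans(x)]\le1/2+o(1)$, contradicting~\eqref{eq:right}.
\end{proof}

Acyclicity enters through the fact that $T_i$ is determined before round $i$ is revealed. In $C_{N,R}$ the same gates take part in all rounds, so no such division into phases exists.

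\section{The Cost of Removing Feedback}
\label{sec:cost}

We can now prove the main result. Let $f_{N,R}:\Bool^{2N}\to\Bool$ be the function computed by $C_{N,R}$. It is monotone by Lemma~\ref{lem:unroll}.

\begin{theorem}
\label{thm:main}
Let $N$ be a sufficiently large power of $2$, let $3\le R\le N/(QM)$, and put $B=(R-2)N/Q$. The function $f_{N,R}$ has a monotone binary combinational circuit $C_{N,R}$ with $O(N\log^3N)$ gates and $k=2M(R-1)$ feedback wires. However:
\begin{enumerate}
\item every acyclic monotone circuit for $f_{N,R}$ has more than $B$ gates, whatever its fan-in;
\item the same holds for every acyclic hazard-free circuit for $f_{N,R}$;
\item for each finite library, every feedback-free diagram $D$ with $\sem{C_{N,R}}\sqsubseteq\sem{D}$ has $\Omega(B)$ blocks.
\end{enumerate}
Here $B\ge kN/2^{O(\sqrt{\log N\log\log N})}$. For $R=\lfloor N/(QM)\rfloor$,
\[
B\ge N^2/2^{O(\sqrt{\log N\log\log N})}.
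\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Let $A$ be any acyclic circuit with $\sem{C_{N,R}}\sqsubseteq\sem{A}$. Substitute $z_e^+=y_e$ and $z_e^-=\neg y_e$, which adds no gates. By Theorem~\ref{thm:upper}(2), the resulting circuit outputs $\ans(x)$ on $y=x^*$ for a fraction $1-o(1)$ of all tables. By Theorem~\ref{thm:lower}, $A$ has more than $B$ gates.

Items (1) and (2) now follow from Lemma~\ref{lem:hazard}, and item (3) from Lemma~\ref{lem:library}. The estimates hold because $R-2\ge R/3\ge k/(6M)$ and $Q^2M=2^{O(\Lambda)}$.
\end{proof}

Item (3) allows the translator any fixed set of blocks and any amount of resynthesis. It even allows the result to be known in more cases than the original diagram. Combining item (1) with Lemma~\ref{lem:unroll} determines the exponent.

\begin{corollary}
\label{cor:exponent}
Every monotone combinational circuit of size $S$ has an acyclic monotone equivalent of size $O(S^2)$. For no $\varepsilon>0$ can this bound be replaced by $O(S^{2-\varepsilon})$.
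\end{corollary}

Finally, we turn to the fusion method. For a nonconstant monotone function $f$, let $D_\cap(f)$ be the least number of AND gates in an acyclic monotone binary circuit for $f$. Let $\rho(f)$ be its cover complexity over the monotone basis, as defined in~\cite{CO}. This is the best lower bound on $D_\cap(f)$ that the fusion method gives.

We use two facts from~\cite{CO}. First, $\rho(f)\le D_\cap(f)\le\rho(f)^2$. Second, $\rho(f)$ equals the least number of AND gates in a cyclic monotone binary circuit that computes $f$ by iteration from the all-zero state. The next corollary shows that the exponent in the first fact is optimal.

\begin{corollary}
\label{cor:fusion}
For $f=f_{N,R}$ with $R=\lfloor N/(QM)\rfloor$, we have $\rho(f)=O(N\log^3N)$ and $D_\cap(f)\ge N^{2-o(1)}$.
\end{corollary}
\begin{proof}
Iterating $C_{N,R}$ from the all-zero state reaches a Boolean solution, which is the unique one. This bounds $\rho(f)$.

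Now take an acyclic monotone binary circuit with $t$ AND gates. Each argument of an AND gate, and the output, is an OR of inputs, constants and earlier AND gates. With unbounded fan-in, the circuit therefore needs at most $3t+2$ gates. Theorem~\ref{thm:main}(1) gives $3t+2>B$.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:concl}

Feedback can reduce the size of a monotone combinational circuit almost to its square root, and by unrolling it cannot do more. The cyclic circuits that achieve this use only AND and OR gates, and they settle on every input. Their advantage is random access: a cyclic circuit can share one memory network among adaptive lookups, while an acyclic monotone or hazard-free circuit cannot. For block diagram translation, a general translator that preserves the constructive semantics must either keep the feedback operator or accept nearly quadratic growth in the worst case.

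Several questions remain. We do not know whether the factor $2^{O(\sqrt{\log N\log\log N})}$ can be reduced to a polylogarithm or a constant. Our trade-off is informative only when the number of feedback wires exceeds this factor, so the cost of removing very few of them is not settled. Whether feedback gives a polynomial saving over general Boolean circuits, judged on fully known inputs only, is still open. Finally, the proofs in this paper have not been mechanized. They could be added to the Isabelle development of~\cite{PDT}, which already contains the model of constructive functions.

\end{document}
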